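\documentclass[12pt,english]{smfart}
\usepackage{amssymb}
\usepackage[french,english]{babel}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\End}{\operatorname{\mathcal{E}\mathit{nd}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{{\operatorname{tr}}}
\newcommand{\alg}{{\operatorname{alg}}}
\newcommand{\fin}{{\operatorname{fin}}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemme}{Lemma}
\newtheorem{prop}{Proposition}
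\theoremstyle{remark}
\newtheorem{rque}{Remark}
\newtheorem{qn}{Question}

\begin{document}
\title[The Tate conjecture for divisors and surfaces]{An elementary reduction of the Tate conjecture for divisors to surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of a theorem of Kahn: if the Tate conjecture holds for smooth projective surfaces over a prime field, then it holds for divisors on every smooth variety over every finitely generated extension of that field. Our proof includes the de Jong--Morrow reduction to surfaces. It does not use crystalline cohomology, the hard Lefschetz theorem or the Weil conjectures. The new step is a Lefschetz theorem for Brauer groups, deduced from Riemann--Roch and the pigeonhole principle.
\end{abstract}

\begin{altabstract}
Nous simplifions la preuve d'un théorème de Kahn, qui ramène la conjecture de Tate pour les diviseurs aux surfaces définies sur un corps premier. Nous redémontrons au passage la réduction de de Jong--Morrow, sans cohomologie cristalline, sans Lefschetz difficile et sans les conjectures de Weil. Le point nouveau est un théorème de Lefschetz pour le groupe de Brauer, tiré de Riemann--Roch et du principe des tiroirs.
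\end{altabstract}
\maketitle

\section*{Introduction}

Let $k$ be a finitely generated field with absolute Galois group $G$, and let $l$ be a prime invertible in $k$. In the case of divisors, Tate's conjecture \cite{tate0,tate} asks for the surjectivity of
\begin{equation}\label{eq0}
\Pic(X)\otimes\Q_l\to H^2(X_{\bar k},\Q_l(1))^G
\end{equation}
when $X$ is smooth and projective over $k$. Jannsen \cite[Conj. 7.3]{jannsen} asks for it whenever $X$ is smooth.

Kahn \cite{kahn} proved that all these statements follow from the case of smooth projective surfaces over the prime field. For projective varieties, the descent to the prime field had been obtained by André \cite{andre} in characteristic $0$ and by Ambrosi \cite{ambrosi} in characteristic $p$; Qin \cite{qin} has another proof. Kahn deduces this descent from the hard Lefschetz theorem and Deligne's decomposition of $Rf_*\Q_l$. To lower the dimension he uses Hodge theory over $\Q$, and over $\F_p$ he appeals to the theorem of de Jong and Morrow \cite[Th. 4.3]{morrow}. Morrow's proof rests on his variational Tate theorem in crystalline cohomology, and on the equivalence of the $l$-adic and crystalline conjectures over a finite field.

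This note proves the whole result (Theorem \ref{t2}) without these tools. The main point is unconditional: a class in $H^2(X,\Q_l(1))$ is algebraic as soon as it is algebraic on one smooth surface $S$ cut out by hyperplanes (Theorem \ref{t1}). In characteristic $p$ the argument runs as follows. Take a Brauer class of $X$, of order prime to $p$, which dies on $S$. By the pigeonhole principle, a bounded multiple of it is split on $S$ by a twisted line bundle with \emph{small} self-intersection. Frobenius carries this splitting to thick neighbourhoods of $S$. There Riemann--Roch produces an element of rank one in an Azumaya algebra representing the multiple. Its degree is so low that it extends to $X$ and still has rank one. So the algebra is split.

I have not found the characteristic $p$ case of Theorem \ref{t1} in the literature. The closest statement is Morrow's crystalline analogue for divisors with rational coefficients \cite[\S 1]{morrow}. Lefschetz theorems for the Brauer group of a hypersurface section are known when $\dim X\ge4$ \cite[Prop. 2.1]{kls}, \cite[Th. 9.4.2]{majumder}. Several ingredients of the argument are familiar. Lifting sections from thickenings is the method of \cite[Exp. XII]{SGA2}. Crossing a thickening by Frobenius is classical, and is applied to Brauer classes in \cite{mathur}. Bounding the order of Brauer classes by means of twisted objects with controlled invariants goes back to \cite{asd} and \cite{lms}.

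The remaining steps are adapted from earlier work, and are proved here in full. The use of the $(1,1)$ theorem and the passage through open varieties follow \cite{kahn}; for the latter see also \cite{jannsen}, \cite[\S 2.1]{qin} and \cite[\S 3]{ekq}. By Theorem \ref{t1}, algebraic classes need a Galois-stable complement only on surfaces, where the orthogonal complement will do. The change of field is also needed only for surfaces. We carry it out by restricting to a curve, a device of Colliot-Thélène and Skorobogatov \cite{cts} which was taken up by Yuan \cite{yuan} and Qin \cite{qin}.

Besides textbook results, we use de Jong's alterations and Gabber's theorem on the existence of Azumaya algebras.

\begin{otherlanguage}{french}
\section*{Introduction en français}

À la suite d'André, d'Ambrosi, de de Jong et de Morrow, Kahn \cite{kahn} a montré qu'il suffit d'établir la surjectivité de \eqref{eq0} pour les surfaces projectives lisses sur le corps premier. Nous en donnons une preuve directe (théorème \ref{t2}). Elle repose sur un énoncé inconditionnel: une classe $l$-adique de degré $2$ qui devient algébrique sur une section linéaire lisse de dimension $2$ est déjà algébrique (théorème \ref{t1}). En caractéristique $p$, on construit pour cela un élément de rang un dans une algèbre d'Azumaya, en comptant des sections sur les voisinages de Frobenius de la surface. Les deux dernières sections adaptent des arguments de \cite{kahn} et de \cite{cts}.
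\end{otherlanguage}

\section{Notation}

Varieties are separated and of finite type. As in \cite{kahn}, they need not be geometrically connected. We keep $k$ and $l$ as above, fix an algebraic closure $\bar k$, and identify $G$ with $\Aut(\bar k/k)$. For a smooth $k$-variety $X$, we write $T(X)$ for the surjectivity of \eqref{eq0}.

For $X$ smooth over an algebraically closed field, put $H^2(X)=H^2(X,\Q_l(1))$. The $\Q_l$-span of the divisor classes is $H^2_\alg(X)$, and its elements are called \emph{algebraic}. Put
\[H^2_\tr(X)=H^2(X)/H^2_\alg(X),\qquad \Br(X)=H^2(X,\mathbf{G}_m).\]

A $\bar k$-variety has a model over a finite extension of $k$. Hence an open subgroup of $G$ acts on its cohomology, and two models give the same action of a smaller open subgroup. For such a representation $M$, let $M^\fin$ be the space of vectors fixed by some open subgroup. The functor $M\mapsto M^\fin$ is left exact. The following standard lemma allows us to work over $\bar k$ throughout.

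\begin{lemme}\label{l1}
a) Let $X$ be smooth over $k$. If all classes in $H^2(X_{\bar k})^G$ are algebraic, then $T(X)$ holds.\\
b) Suppose that $k$ is perfect and that $T$ holds for all smooth projective $k$-surfaces. Then $H^2(S)^\fin\subset H^2_\alg(S)$ for every smooth projective $\bar k$-surface $S$.
\end{lemme}

\begin{proof}
a) An invariant class $x$ comes from an element of $\Pic(X_{k'})\otimes\Q_l$, for some finite extension $k'/k$. The norm of this element has class $[k':k]x$.

b) Given $x\in H^2(S)^\fin$, choose a model $S'$ of $S$ over a finite extension $k'$ whose absolute Galois group $G'$ fixes $x$. Regard $S'$ as a $k$-surface. The $G$-module $H^2(S'\otimes_k\bar k)$ is induced from the $G'$-module $H^2(S)$, so its invariants are $H^2(S)^{G'}$. Thus $x$ comes from $\Pic(S')\otimes\Q_l$.
\end{proof}

\section{A splitting criterion}\label{s2}

In this section and the next, $K$ is any algebraically closed field, and $X$ is a smooth connected projective $K$-variety of dimension $c+2$, with $c\ge1$ and a fixed projective embedding. We fix a smooth surface
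\[S=\{t_1=\dots=t_c=0\}\subset X,\]
where the $t_i$ are linear forms. Such surfaces exist by Bertini's theorem, and they are connected. Let $H$ be the hyperplane class of $S$, and let $d=H\cdot H$. We write $y_+=\max(y,0)$.

\begin{lemme}\label{l2}
Let $E$ be a vector bundle of rank $r$ on $S$. There is an integer $b$ such that
\[h^0(S,E\otimes P(j))\le \frac{rd}{2}\,(j+b)_+^2\]
for all $j\in\Z$ and all line bundles $P$ with $P\cdot H=0$.
\end{lemme}

\begin{proof}
Let $C$ be a smooth hyperplane section of $S$. Write $E|_C$ as a successive extension of $r$ line bundles, and choose $b$ so that their degrees are $<(b-1)d$. A line bundle of degree $e$ on $C$ has $h^0\le(e+1)_+$, and $P|_C$ has degree $0$. Therefore
\[h^0(S,E\otimes P(i))-h^0(S,E\otimes P(i-1))\le h^0(C,E\otimes P(i))\le rd\,(i+b-1)_+.\]
Now sum over $i\le j$.
\end{proof}

For $N$ invertible in $K$, we have the Kummer sequence
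\begin{equation}\label{eq1}
0\to\Pic(X)/N\xrightarrow{\ \kappa\ }H^2(X,\mu_N)\to\Br(X)[N]\to0,
\end{equation}
and likewise on $S$. Let $\xi\in H^2(X,\mu_N)$ have image $\alpha\in\Br(X)$. Represent $\xi$ by a \v Cech cocycle $(\xi_{ijk})$ on an étale covering \cite[III.2.17]{milne}, which we refine as needed. A \emph{twisted bundle} on a closed subscheme of $X$ is given by invertible transition matrices satisfying
\[g_{ij}g_{jk}=\xi_{ijk}\,g_{ik}.\]
If $V$ and $M$ are twisted bundles and $M$ has rank $1$, then $V\otimes M^{-1}$, $\End(V)$ and $\End(\Lambda^2V)$ are ordinary vector bundles, because the scalars cancel. We need three standard facts.

\begin{itemize}
\item[(A)] There is a twisted bundle $V$ of positive rank on $X$, and the Azumaya algebra $\End(V)$ represents $\alpha$. This restates Gabber's theorem: on a quasi-projective variety, every torsion class in $H^2(-,\mathbf{G}_m)$ is the class of an Azumaya algebra \cite[Th. 4.2.1]{book}.
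\item[(B)] If $\xi|_S=\kappa(L)$, there is a twisted line bundle $M$ on $S$ with $M^N\simeq L$. Indeed, $\kappa(L)$ is the coboundary of a system of $N$-th roots of the transition functions of $L$. After multiplying these roots by a $\mu_N$-valued cochain, the coboundary is $(\xi_{ijk})$.
\item[(C)] The map $\Br(X)\to\Br(K(X))$ is injective \cite[III.2.22]{milne}.
\end{itemize}

\begin{prop}\label{p1}
Suppose that $K$ has characteristic $p>0$, and put $\eps=\frac1{200}(10c)^{-c}$. Let $N$ be prime to $p$ and let $\xi\in H^2(X,\mu_N)$. Suppose that $\xi|_S=\kappa(L)$ for a line bundle $L$ with
\[L\cdot H=0,\qquad |L\cdot L|\le\eps N^2.\]
Then the image $\alpha$ of $\xi$ in $\Br(X)$ is zero.
\end{prop}

\begin{proof}
Choose $V$, of rank $r$, and $M$ as in (A) and (B). Put $E=V|_S\otimes M^{-1}$. Let $q$ be a large power of $p$ with $q\equiv1\pmod N$, and put
\[n=(q-1)/N,\qquad a=\lfloor q/5\rfloor,\qquad S_q=\{t_1^q=\dots=t_c^q=0\}\subset X.\]
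Only $q$ will vary, and the constants in $O(\cdot)$ may depend on all the data fixed before it. The ideal $\sJ$ of $S$ in $S_q$ satisfies
\begin{equation}\label{eq2}
\sJ^m/\sJ^{m+1}=\bigoplus_{|I|=m}\sO_S(-m)\,t^I,
\end{equation}
where the multi-index $I$ lies in $\{0,\dots,q-1\}^c$.

\smallskip
1) \emph{The algebra $\End(V)$ splits on $S_q$.} The schemes $S$ and $S_q$ have the same étale site. Lifting a function and raising it to the $q$-th power gives a well-defined ring homomorphism $\sO_S\to\sO_{S_q}$, which is the identity on $\mu_N$. Applied to the transition functions of $M$, it gives a twisted line bundle $M_q$ on $S_q$ with $M_q|_S=M^q=M\otimes L^n$. So $W=V|_{S_q}\otimes M_q^{-1}$ is an ordinary vector bundle, and
\[W\otimes W^\vee=\End(V)|_{S_q},\qquad W|_S=E\otimes L^{-n}.\]

\smallskip
2) \emph{Both $W(a)$ and $W^\vee(a)$ have nonzero sections.} Uniformly for $|j|\le cq$, we have
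\begin{align*}
\chi(W|_S(j))&=\frac r2\,(dj^2+n^2\,L\cdot L)+O(q),\\
h^2(W|_S(j))&\le\frac{rd}2\,(-j)_+^2+O(q).
\end{align*}
The first line is Riemann--Roch. The second follows from Serre duality and Lemma \ref{l2} for $E^\vee\otimes\omega_S$. Since $n^2|L\cdot L|\le\eps q^2$ and $d\ge1$, subtraction gives
\[(h^0-h^1)(W|_S(j))\ge\frac r2\,(j_+^2-\eps q^2)+O(q).\]
By the long exact cohomology sequence, the value of $h^0-h^1$ on an extension is at least the sum of its values on the subsheaf and the quotient. Hence \eqref{eq2} gives
\[h^0(S_q,W(a))\ge\frac r2\Bigl(\sum_I(a-|I|)_+^2-\eps q^{c+2}\Bigr)+O(q^{c+1}).\]
At least $(q/(10c))^c$ multi-indices have all their entries $\le q/(10c)$, and for these $a-|I|\ge q/10-1$. The sum over $I$ is therefore at least $2\eps q^{c+2}+O(q^{c+1})$. So for large $q$ there is a nonzero section $\sigma$ of $W(a)$. The same argument, applied to $E^\vee$ and $L^{-1}$, gives a nonzero section $\tau$ of $W^\vee(a)$.

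\smallskip
3) \emph{The section $\sigma\otimes\tau$ of $\End(V)(2a)|_{S_q}$ is nonzero.} Let $m$ be the largest integer such that $\sigma$ is a section of $\sJ^mW(a)$. By \eqref{eq2}, its initial term yields a nonzero section of $E\otimes L^{-n}(a-m)$. So $m\le a+O(1)$ by Lemma \ref{l2}. The same bound holds for the order $m'$ of $\tau$, so $m+m'<q$ for large $q$. At the generic point of $S$, the graded ring of $\sO_{S_q}$ is
\[K(S)[t_1,\dots,t_c]/(t_1^q,\dots,t_c^q).\]
In degrees $<q$ it agrees with the polynomial ring. Hence the product of the two initial terms is nonzero.

\smallskip
4) \emph{Extension to $X$.} Let $F$ be a fixed vector bundle on $X$. For large $q$ and all $m\le4q/5$, restriction is a bijection
\begin{equation}\label{eq3}
H^0(X,F(m))\xrightarrow{\ \sim\ }H^0(S_q,F(m)).
\end{equation}
Indeed, the Koszul complex resolves $F(m)|_{S_q}$ by $F(m)$ and sums of copies of $F(m-iq)$, for $1\le i\le c$. As $m-iq\le-q/5$, Serre duality and Serre vanishing show that the $F(m-iq)$ have no cohomology in degrees $\le c$.

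By \eqref{eq3} for $F=\End(V)$, the section $\sigma\otimes\tau$ extends to a nonzero homomorphism $u:V\to V(2a)$ on $X$. On $S_q$, the matrix of $u$ is locally a column times a row, so its $2\times2$ minors vanish there. In other words, the section $\Lambda^2u$ of $\End(\Lambda^2V)(4a)$ vanishes on $S_q$. By \eqref{eq3} for $F=\End(\Lambda^2V)$, it vanishes on $X$.

Thus $u$ has rank one at the generic point of $X$. The generic fibre of $\End(V)$ is a central simple $K(X)$-algebra of dimension $r^2$, in which $u$ generates a left ideal of dimension $r$. Acting on this ideal, it is identified with a matrix algebra. By (C), $\alpha=0$.
\end{proof}

\section{Restriction to a surface}

\begin{thm}\label{t1}
Let $S\subset X$ be as in \S\ref{s2}, with $K$ of any characteristic other than $l$. Then $H^2_\tr(X)\to H^2_\tr(S)$ is injective.
\end{thm}

\begin{proof}
Suppose first that $K$ has characteristic $p>0$. Passing to the limit in \eqref{eq1} identifies $H^2_\tr$ with the rational Tate module $V_l\Br$, both for $X$ and for $S$. It is therefore enough to bound the order of an element $\alpha\in\Br(X)$ which dies on $S$ and is killed by an integer $N$ prime to $p$.

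Let $\Gamma$ be the lattice of numerical classes of divisors on $S$ that are orthogonal to $H$. Cut a fundamental parallelepiped of $\Gamma$ in $\Gamma\otimes\R$ into finitely many boxes, so small that $|v\cdot v|\le\eps$ whenever $v$ is the difference of two points of one box. The number $m_0$ of boxes does not depend on $\alpha$ or $N$.

Lift $\alpha$ to $\xi_0\in H^2(X,\mu_N)$. Then $\xi_0|_S=\kappa(L_0)$ for some $L_0\in\Pic(S)$. Writing $\Pic(S)$ additively, put
\[\xi_1=d\,\xi_0-(L_0\cdot H)\,\kappa(\sO_X(1)),\qquad L_1=dL_0-(L_0\cdot H)H.\]
Then $\xi_1$ lifts $d\alpha$, $\xi_1|_S=\kappa(L_1)$ and $L_1\cdot H=0$. Modulo $\Gamma$, two of the points $iL_1/N$, for $0\le i\le m_0$, lie in the same box. So there are an integer $m$ with $1\le m\le m_0$ and a line bundle $L_2$ orthogonal to $H$ such that
\[L=mL_1-NL_2\quad\text{satisfies}\quad|L\cdot L|\le\eps N^2.\]
Since $m\xi_1|_S=\kappa(L)$, Proposition \ref{p1} gives $md\alpha=0$. The order of $\alpha$ is thus at most $m_0d$.

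In characteristic $0$ we may take $K=\C$, since $H^2$ and the Néron--Severi group do not change under extension of algebraically closed fields. By the comparison theorem, we may work with rational Betti cohomology. By weak Lefschetz, $H^2(X,\Q)\to H^2(S,\Q)$ is an injective morphism of Hodge structures. A rational class that is algebraic on $S$ is therefore of type $(1,1)$ on $X$, and the $(1,1)$ theorem shows that it is algebraic. So $H^2(X,\Q)/\NS(X)_\Q$ injects into $H^2(S,\Q)/\NS(S)_\Q$. Now tensor with $\Q_l$.
\end{proof}

\section{From surfaces to open varieties}

We return to the finitely generated field $k$. The next lemma is a weak form of the finiteness theorem of Katz and Lang \cite{kl}.

\begin{lemme}\label{l3}
If $D$ is smooth over $\bar k$, then $H^1(D,\Q_l)^\fin=0$.
\end{lemme}

\begin{proof}
Restriction to a dense open subset is injective on $H^1$, so we may take $D$ connected, affine and of positive dimension. By Bertini's theorem \cite[Th. 6.3]{jouanolou}, there is a smooth curve $C\subset D$ over which the maximal abelian étale covering of $D$ of exponent $l$ stays connected. Then $H^1(D,-)\to H^1(C,-)$ is injective with coefficients $\Z/l$, hence with coefficients $\Z_l$ and $\Q_l$.

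The representation $H^1(C,\Q_l)$ is an extension of copies of $\Q_l(-1)$ by the dual of $V_lJ$, where $J$ is the Jacobian of the smooth completion of $C$. Any small open subgroup of $G$ contains a Frobenius element attached to a good reduction of $J$ over a finite field $\F$ of characteristic $\ne l$. This element has no eigenvalue $1$ on $\Q_l(1)$ or on $V_lJ$, because $\F^*$ and $J(\F)$ are finite.
\end{proof}

\begin{prop}\label{p2}
Suppose that $H^2(S)^\fin\subset H^2_\alg(S)$ for every smooth projective $\bar k$-surface $S$. Then $H^2_\tr(X)^\fin=0$ for every smooth $\bar k$-variety $X$.
\end{prop}

\begin{proof}
We may take $X$ connected.

1) Let $X$ be projective. If $\dim X\le1$, then $H^2_\tr(X)=0$. If $X$ is a surface, the cup product is nondegenerate on $H^2_\alg(X)$, because numerically trivial divisors have class zero \cite{matsusaka}. So $H^2_\tr(X)$ is equivariantly isomorphic to the orthogonal complement of $H^2_\alg(X)$, and the hypothesis gives the result. If $\dim X\ge3$, apply Theorem \ref{t1}.

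2) Let $U$ be a dense open subset of a smooth variety $Y$. We claim that $H^2_\tr(Y)^\fin=H^2_\tr(U)^\fin$. Removing from $Y$ a closed subset of codimension $\ge2$ changes neither $\Pic(Y)$ nor $H^2(Y)$. So we may assume that $D=Y-U$ is a smooth divisor. In the Gysin sequence
\[H^0(D,\Q_l)\to H^2(Y)\to H^2(U)\to H^1(D,\Q_l),\]
the image of the first map is algebraic. As $\Pic(Y)\to\Pic(U)$ is onto, we obtain an exact sequence
\[0\to H^2_\tr(Y)\to H^2_\tr(U)\to H^1(D,\Q_l).\]
The claim now follows from Lemma \ref{l3}.

3) Let $X$ be arbitrary. By de Jong's theorem \cite[Th. 4.1]{dJ} over the perfect field $\bar k$, some dense open $U\subset X$ has a finite étale covering $U'$ which is dense open in a smooth projective variety $X'$. The trace of $U'\to U$ preserves algebraic classes, so $H^2_\tr(U)\to H^2_\tr(U')$ is injective. By 2) and 1),
\[H^2_\tr(X)^\fin=H^2_\tr(U)^\fin\inj H^2_\tr(U')^\fin=H^2_\tr(X')^\fin=0.\qedhere\]
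\end{proof}

\section{Extension of the ground field}

Let $k_0$ be the prime field of $k$, and let $\bar k_0$ be its algebraic closure in $\bar k$. For $\bar k_0$-varieties, the superscript $\fin$ refers to the Galois group of $k_0$.

\begin{prop}\label{p3}
Suppose that $H^2_\tr(Y)^\fin=0$ for every smooth $\bar k_0$-variety $Y$. Then $H^2(S)^\fin\subset H^2_\alg(S)$ for every smooth projective $\bar k$-surface $S$.
\end{prop}

\begin{proof}
Take $S$ connected and let $x\in H^2(S)^\fin$. Choose a smooth hyperplane section $C$ and a point $o\in C$. The map
\begin{equation}\label{eq4}
H^1(S,\Q_l(1))\to H^1(C,\Q_l(1))
\end{equation}
is injective by weak Lefschetz. It is obtained by applying $V_l$ to $\Pic^0(S)_{\mathrm{red}}\to\Pic^0(C)$. By Poincaré reducibility, this homomorphism of abelian varieties has a left inverse up to isogeny. After a finite extension of $k$, all these data are defined over $k$ and $G$ fixes $x$. In particular, \eqref{eq4} has a $G$-equivariant retraction.

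As $k_0$ is perfect, $k$ is the function field of a smooth connected $k_0$-variety $B$. After shrinking $B$, the surface and the curve extend to smooth projective families $f:\sS\to B$ and $g:\sC\to B$ with geometrically connected fibres, where $\sC\subset\sS$, and $o$ extends to a section of $g$. The higher direct images of $\Q_l(1)$ are lisse, and $G\to\pi_1(B)$ is onto. Hence $x$ is a global section of $R^2f_*\Q_l(1)$, and $R^1f_*\Q_l(1)\to R^1g_*\Q_l(1)$ is split injective.

Consider the Leray spectral sequence in continuous étale cohomology \cite{cont},
\[E_2^{i,j}(f)=H^i(B,R^jf_*\Q_l(1))\Rightarrow H^{i+j}(\sS,\Q_l(1)),\]
together with its map to the spectral sequence of $g$. The class $x|_C$ is a multiple of the class of $o$, which comes from the divisor $o(B)\subset\sC$. So $d_2(x|_C)=0$. As $E_2^{2,1}(f)\to E_2^{2,1}(g)$ is injective, $d_2x=0$. Since $f$ has a section, $H^3(B,\Q_l(1))$ injects into $H^3(\sS,\Q_l(1))$, so $d_3x=0$ as well.

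Thus $x$ lifts to $H^2(\sS,\Q_l(1))$. Put $Y=\sS\otimes_{k_0}\bar k_0$. The image of the lift in $H^2(Y)$ is Galois invariant, hence algebraic by hypothesis. Its pull-back along $S\to Y$ is $x$, which is therefore algebraic.
\end{proof}

\begin{thm}[Kahn]\label{t2}
Suppose that $T(S)$ holds for every smooth projective surface $S$ over the prime field $k_0$. Then $T(X)$ holds for every smooth variety $X$ over every finitely generated extension $k$ of $k_0$.
\end{thm}

\begin{proof}
Lemma \ref{l1} b) and Proposition \ref{p2}, both applied to $k_0$, give the hypothesis of Proposition \ref{p3}. Its conclusion is the hypothesis of Proposition \ref{p2} for $k$. Hence $H^2_\tr(X_{\bar k})^\fin=0$, and Lemma \ref{l1} a) gives $T(X)$.
\end{proof}

\begin{rque}
In characteristic $p$, the proof of Theorem \ref{t1} bounds the order of all elements of order prime to $p$ in the kernel of $\Br(X)\to\Br(S)$. By \eqref{eq1}, these elements form a finite group. This holds over any algebraically closed field of characteristic $p$, and assumes no case of the Tate conjecture.
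\end{rque}

The proof of Proposition \ref{p1} uses the positivity of the normal bundle of $S$, so it does not apply to a fibre of a family. This suggests the following question.

\begin{qn}
Let $Y\to B$ be a smooth projective family over a smooth connected variety, over an algebraically closed field of characteristic $p$. Suppose that $x\in H^2(Y)$ is algebraic on one closed fibre. Can a similar count of sections show that $x$ is algebraic on every closed fibre?
\end{qn}

\end{document}
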